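\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{T{\sc HEOREM}}[section]
\newtheorem{lemma}[thm]{L{\sc EMMA}}
\newtheorem{cor}[thm]{C{\sc OROLLARY}}
\def\bp{\noindent{\it Proof. }}
\def\ep{\hfill$\Box$\medskip}
\def\remark{\noindent{\bf Remark. }}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{Higher degrees and the space of initial values for Cremona dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All degrees of an arbitrary composition of standard Cremona transformations of $\PP^n$ centred at general points are computed, in every dimension. The $k$th degree is a matrix coefficient of an explicit integer operator, which for $k=1$ amounts to the action on the Picard group of the space of initial values. It follows that for every element of Coble's Weyl group each degree sequence has a rational generating function, and each dynamical degree is an algebraic integer. For the elliptic Painlev\'e system of type $E_8^{(1)}$ on $\PP^5$ all degrees are found in closed form, and the two middle ones grow quartically.
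\end{abstract}

\section{Introduction}

The algebraic entropy of a birational mapping is the exponential growth rate of the degree of its iterates \cite{hv}. In dimension $n$ this degree is the first of $n-1$ numbers $d_1,\dots,d_{n-1}$, where $d_k$ is the degree of the image of a general $k$-plane. Their growth rates $\lambda_k$ are called the dynamical degrees. The two extreme degrees are governed by divisors. The intermediate ones, which appear for $n\ge4$, depend on cycles of higher codimension.

Takenawa \cite{t1} showed that if a sequence of plane mappings lifts to isomorphisms between rational surfaces, its space of initial values, then the action on the Picard group determines $d_1$. He deduced a quadratic bound for the discrete Painlev\'e equations of Sakai \cite{sakai}. The planar theory was developed further in \cite{df,mase}. The method has been extended to higher dimensions, still for degrees of divisors \cite{bk,t2,ct,t4}. Exact results on intermediate degrees are scarce (see \cite{bedford}). They include monomial mappings \cite{fw,lin} and certain mappings of moduli spaces \cite{kr}. In general even $\lambda_1$ can be transcendental \cite{bdjk}.

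In this paper we extend Takenawa's formula to all $n$ and $k$, for arbitrary compositions of standard Cremona transformations centred at $m$ general points of $\PP^n$. The Picard group is replaced by a lattice whose basis consists of classes of curves, and $d_k$ is a matrix coefficient of an explicit operator on it (Theorem~\ref{main}). We deduce that $d_k=d_{n-k}$ and that the degrees of iterates satisfy linear recurrences. The formula also holds for non-resonant points on an elliptic or a cuspidal curve. Infinitely near points are not treated.

These compositions form Coble's representation of a Weyl group \cite{do}. Its restriction to points on an elliptic curve gives higher dimensional analogues of the elliptic Painlev\'e equation \cite{kmnoy,et,t3}, and its restriction to a cuspidal curve gives pseudo-automorphisms of positive entropy \cite{pz,bdk}. The closest earlier work is that of Dumitrescu and Miranda \cite{dm}. They found the action of one Cremona transformation of $\PP^4$ on the Chow ring of its resolution, which contains the case $n=4$, $k=2$ of (\ref{R1}) below, and they determined the orbits of planes for eight points, where the group is finite. The classes of curves that we use were studied in \cite{bdps}, where the difficulty of computing orbits of cycles in arbitrary dimension is pointed out. Flips along such cycles are known for finite Weyl groups \cite{mukai,ccf}.

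The main problem for an infinite group is to control how the cycles produced by one transformation meet the indeterminacy loci of all later ones. We solve it by placing them on different secant scrolls of a curve of genus one. For lines in $\PP^3$, an elliptic quartic was used for a similar purpose by Laface and Ugaglia \cite{lu}. The scrolls also occur as closures of symplectic leaves of the Feigin--Odesskii bracket \cite{cks}.

In Section~2, we define the operators and study a single Cremona transformation.

In Section~3, we flip the space of initial values and prove the formula for $d_k$.

In Section~4, we compute an example in $\PP^4$ and reduce the general calculation to a finite matrix. For $n+4$ points we express $d_2$ as a polynomial in $d_1$.

In Section~5, we treat mappings of zero entropy and the Painlev\'e systems.

\section{Degrees and classes of curves}

Let $\Phi$ be a birational mapping of $\PP^n=\PP^n(\CC)$, $n\ge2$, and let $d_k(\Phi)$ be the degree of the closure of the image of a general $k$-plane. Recall that $d_k(\Phi)\le d_1(\Phi)^k$ and $d_{n-k}(\Phi)=d_k(\Phi^{-1})$.

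Let $P=(p_1,\dots,p_m)$, $m\ge n+1$, be points of $\PP^n$ of which any $n+1$ are independent, and let $X=X_P$ be the blow-up at these points. The letter $A$ always denotes a subset of $\{1,\dots,m\}$ with $n+1$ elements. Take coordinates $(x_i)_{i\in A}$ in which the $p_i$, $i\in A$, are the coordinate points, and put
$$\varphi_A:(x_i)\mapsto(1/x_i).$$
The new configuration $P'$ consists of the coordinate points and the points $\varphi_A(p_a)$, $a\notin A$. It is well defined up to projective equivalence. The mapping $\varphi_A$ lifts to an isomorphism in codimension one from $X_P$ to $X_{P'}$ \cite{do}, so that these varieties play the role of the space of initial values.

A {\it word} $w$ is a finite sequence of subsets $A$ and of permutations, the latter acting by relabelling the points. For general $P$ we can apply its letters in turn. We obtain a configuration $P_w$ and a birational mapping $\Phi_w$ of $\PP^n$.

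The Picard group of $X$ has the usual basis $H,E_1,\dots,E_m$, and the canonical class is $K=-(n+1)H+(n-1)\sum E_i$. The dual lattice $N_1$ has the basis $h,e_1,\dots,e_m$, where $h$ is the class of a line and $e_i$ is that of a line in $E_i$. Thus $H\cdot h=1$ and $E_i\cdot e_i=-1$. A curve on a manifold isomorphic to $X$ in codimension one also has a class in $N_1$, given by its intersection numbers with divisors. For $\gamma=dh-\sum\mu_ie_i$ put
$$(\gamma|\gamma)=\sum\mu_i^2-\frac{d^2}{n-1},\qquad
\alpha_A=(n-1)h-\sum_{i\in A}e_i,\qquad
s_A\gamma=\gamma-(\gamma|\alpha_A)\alpha_A .$$
The mapping $\varphi_A$ acts on $N_1$ by the reflection $s_A$ \cite{do}. The $s_A$ and the permutations generate the Weyl group $W$, which preserves $(\,|\,)$ and the product with $K$. We also write $w$ for the element of $W$ defined by a word. Then $d_1(\Phi_w)=H\cdot wh$.

For $I\subset\{1,\dots,m\}$ put
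$$c_I=(|I|-1)h-\sum_{i\in I}e_i .$$
In particular $c_\emptyset=-h$ and $c_i=-e_i$. Let $\Gamma_j$ be the $W$-orbit of the classes $c_I$ with $|I|=j$. We have
\begin{equation}\label{basic}
s_Ac_I=-c_{A\setminus I}\quad(I\subset A),\qquad
K\cdot\gamma=n+1-2j\quad(\gamma\in\Gamma_j).
\end{equation}
Hence the $\Gamma_j$ are disjoint. We call $j$ the {\it level} of $\gamma\in\Gamma_j$.

Fix $k$ with $1\le k\le n/2$. Let $V_k$ be the free abelian group with basis $[\gamma]$, $\gamma\in\Gamma_0\cup\dots\cup\Gamma_k$. We define an operator $R_A$ on $V_k$. For $I\subset A$ with $|I|\le k$ put
\begin{equation}\label{R1}
R_A[c_I]=\sum_{J\subset A\setminus I,\ |J|\le k}M_{JI}\,[c_J],\qquad
M_{JI}=(-1)^{|J|}\binom{n-|I|-|J|}{k-|J|},
\end{equation}
and put $R_A[s_Ac_I]=[s_Ac_I]$. The latter is only a convention, since these classes will never occur. For every other $\gamma$ put
\begin{equation}\label{R2}
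R_A[\gamma]=[s_A\gamma].
\end{equation}
Permutations act on $V_k$ by relabelling. We denote by $R_w$ the product of the operators of the letters of $w$, the first letter acting first.

To a class $\gamma$ we attach the polynomial $\pi_\gamma(D)=(-D\cdot\gamma)^k$ on the Picard group.

\begin{lemma}\label{poly}
The polynomials $\pi_{c_J}$ with $|J|\le k$ are linearly independent. For $I\subset A$ with $|I|\le k$ we have $\pi_{s_Ac_I}=\sum_JM_{JI}\pi_{c_J}$, summed as in (\ref{R1}).
\end{lemma}

\bp Write $D=y_0H-\sum(y_0-y_i)E_i$. Then $\pi_{c_J}=(y_0-\sum_{i\in J}y_i)^k$. The polynomial
$$\Delta_J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\pi_{c_{J'}}$$
consists of the terms of $\pi_{c_J}$ that involve every $y_i$, $i\in J$. It is nonzero exactly when $|J|\le k$, and different $J$ give different monomials. This proves the independence.

By (\ref{basic}), $\pi_{s_Ac_I}=(-1)^k\sum\Delta_{J'}$, summed over $J'\subset A\setminus I$ with $|J'|\le k$. The coefficient of $\pi_{c_J}$ in this sum is
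$$(-1)^k\sum_{r=0}^{k-|J|}(-1)^r\binom{n+1-|I|-|J|}{r}=M_{JI}.$$
\ep

Let $Y$ be a compact complex manifold isomorphic to $X$ in codimension one. A {\it centre} of level $j$, $2\le j\le k$, is a submanifold $Z\simeq\PP^{j-1}$ with normal bundle ${\cal O}(-1)^{n+1-j}$. Its {\it class} $\gamma$ is the class of its lines. The exceptional divisor of the blow-up along $Z$ is $\PP^{j-1}\times\PP^{n-j}$, and it can be contracted onto the second factor \cite{fn}. The result $Y^+$ is the {\it flip} of $Y$ along $Z$. It contains the {\it flipped space} $F\simeq\PP^{n-j}$, whose normal bundle is ${\cal O}(-1)^j$ and whose lines have class $-\gamma$. Notice that $K$ is positive on curves in $Z$ and negative on curves in $F$.

If $G\subset Y$ is a closed analytic set of codimension greater than $k$, then $H_i(Y,Y\setminus G)\simeq H^{2n-i}(G)=0$ for $i\le2k+1$. Therefore
\begin{equation}\label{excise}
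H_{2k}(Y\setminus G)\simeq H_{2k}(Y).
\end{equation}
Taking $G=Z$ and using $Y\setminus Z=Y^+\setminus F$, we obtain a map $\iota:H_{2k}(Y)\to H_{2k}(Y^+)$. Since $\dim Z<k$, we also have a map
$$\rho:H_{2k}(Y^+)\to H_{2k}(Y^+,F)=H_{2k}(Y,Z)\simeq H_{2k}(Y).$$
It satisfies $\rho\iota={\rm id}$, and it sends the class of a $k$-dimensional subvariety not contained in $F$ to the class of its strict transform. Its kernel is generated by the class $f_\gamma$ of a $k$-plane in $F$. This class has infinite order, because its intersection number with an $(n-k)$-plane in $F$ is $(-1)^j$. Hence
\begin{equation}\label{split}
H_{2k}(Y^+)=\iota H_{2k}(Y)\oplus\ZZ f_\gamma .
\end{equation}

The group $H_{2k}(X)$ has the basis $f_{c_\emptyset},f_{c_1},\dots,f_{c_m}$ given by $k$-planes in $\PP^n,E_1,\dots,E_m$. Along a sequence of flips we carry the basis forward by $\iota$ and add one element at each step. Since $\iota$ preserves intersection numbers with divisors, every basis element satisfies
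\begin{equation}\label{pair}
D^k\cdot f_\gamma=\pi_\gamma(D).
\end{equation}

Next we decompose $\varphi_A$. Let $u_i$, $i\in A$, be the images of the unit vectors in ${\mathbb R}^A/{\mathbb R}(1,\dots,1)$. For $1\le r\le k$ consider the smooth complete fan with maximal cones
$$\{v\ ;\ v_i\le v_l\le v_{i'}\ \mbox{ for }i\in B,\ i'\in A\setminus B\},\qquad B\subset A,\ |B|=r,\ l\in A\setminus B.$$
Such a cone is generated by the $-u_i$, $i\in B$, and the $u_{i'}$, $i'\notin B\cup\{l\}$. Let $T_r$ be the corresponding toric variety, blown up at the points $p_a$, $a\notin A$, of its torus. Then $T_1=X$. The ray $-u_i$ corresponds to $E_i$, and $u_l$ corresponds to the strict transform $D_l$ of $\{x_l=0\}$, whose class is $H-\sum_{i\in A\setminus\{l\}}E_i$.

Let $2\le j\le k$. The cones $\{\max_Iv\le\min_{A\setminus I}v\}$, where $I\subset A$ and $|I|=j$, tile the space. The generators of such a cone have the single relation $\sum_{i\in I}(-u_i)=\sum_{l\in A\setminus I}u_l$, and the fans of $T_{j-1}$ and $T_j$ subdivide it in the two possible ways. Thus $T_j$ is obtained from $T_{j-1}$ by flipping the disjoint centres
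$$Z_I=\bigcap_{l\in A\setminus I}D_l\qquad(I\subset A,\ |I|=j).$$
The centre $Z_I$ is the strict transform of the span $L_I$ of the $p_i$, $i\in I$. The relation shows that its class is $c_I$.

Let $G\subset T_k$ be the union of the intersections of $k+1$ of the divisors $D_l$. Its codimension is greater than $k$. Its complement corresponds to the cones with at most $k$ generators of each sign, and this set of cones is invariant under $v\mapsto-v$. Denoting the objects attached to $P'$ by primes, we see that $\varphi_A$ induces an isomorphism
$$\theta:T_k\setminus G\to T_k'\setminus G'.$$
By (\ref{excise}) it induces $\theta_*:H_{2k}(T_k)\to H_{2k}(T'_k)$.

\begin{lemma}\label{one}
We have $\theta_*f_{c_I}=\sum_JM_{JI}f'_{c_J}$ for $I\subset A$ with $|I|\le k$, and $\theta_*f_{c_a}=f'_{c_a}$ for $a\notin A$.
\end{lemma}

\bp By (\ref{pair}) and Lemma~\ref{poly}, a class $\xi\in H_{2k}(T_k')$ is determined by the polynomial $D\mapsto D^k\cdot\xi$. For $\xi=\theta_*f_\gamma$ this polynomial is $\pi_{s_A\gamma}$. The claim follows from Lemma~\ref{poly} and $s_Ac_a=c_a$. \ep

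\section{Higher degrees and flips of the space of initial values}

In order to compose the formulas of Lemma~\ref{one}, we have to compare the centres that belong to different letters of a word. We do this first for points on a curve of genus one.

Let $[z]$ be either the Weierstrass sigma function with period lattice $\Omega$, or the function $z$, in which case $\Omega=\{0\}$. For $j\ge2$ let $\Theta_j(\sigma)$ be the $j$-dimensional space spanned by the products $[z-z_1]\cdots[z-z_j]$ with $\sum z_r=\sigma$. Choose $\varepsilon_0,\dots,\varepsilon_m\in\CC$. A basis of $\Theta_{n+1}(\varepsilon_0)$ defines a curve $z\mapsto x(z)$ in $\PP^n$, whose closure $C$ is an elliptic or a cuspidal curve of degree $n+1$. Put $p_i=x(\varepsilon_i)$, and define a homomorphism $\chi:N_1\to\CC$ by
$$\chi(h)=-\frac{\varepsilon_0}{n-1},\qquad\chi(e_i)=-\varepsilon_i .$$
Let $Q\subset N_1$ be the root lattice, which is spanned by the $\alpha_A$ and the $e_i-e_l$. We call $P$ {\it non-resonant} if it is of this form and $\chi(\beta)\notin\Omega$ for every nonzero $\beta\in Q$. Very general values of the $\varepsilon_i$ have this property.

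For $\gamma\in\Gamma_j$, $2\le j\le k$, put
$$\sigma(\gamma)=\chi(\gamma)+\frac{j-1}{n-1}\,\varepsilon_0,$$
so that $\sigma(c_I)=\sum_{i\in I}\varepsilon_i$. The {\it scroll} $S(\gamma)$ is the closure of the union of the planes spanned by $j$ distinct points $x(z_1),\dots,x(z_j)$ with $\sum z_r=\sigma(\gamma)$. It is irreducible and contains $C$. Its strict transforms are denoted by the same symbol. The following lemma is proved in Appendix~A.

\begin{lemma}\label{scroll}
Let $P$ be non-resonant.\\
i) Any $n+1$ of the points are independent, and $P'$ is non-resonant with $\chi'=\chi\circ s_A$.\\
ii) The mapping $\varphi_A$ transforms $S(\gamma)$ into $S'(s_A\gamma)$.\\
iii) The centre $Z_I$ lies in $S(c_I)$. It is disjoint from $S(\gamma)$ if $\gamma\ne c_I$ has level at most $|I|$.\\
iv) The set $G\subset T_k$ is disjoint from every scroll.
\end{lemma}

Let $P$ be non-resonant. We call a centre of class $\gamma\in\Gamma_j$ {\it admissible} if it lies in $S(\gamma)$ and is disjoint from every $S(\gamma')$ with $\gamma'\ne\gamma$ of level at most $j$. Such a centre misses $C$, so every scroll has a strict transform after the flip. A {\it chain} is a finite sequence of flips, starting from $X$, along admissible centres with pairwise distinct classes. By Lemma~\ref{scroll} iii), the flips leading from $T_1$ to $T_k$ form a chain, which we call the {\it toric chain} of $A$.

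Admissibility depends only on a neighbourhood of the centre. This gives two rules for exchanging flips.

\medskip\noindent
a) Two admissible centres with different classes in the same manifold are disjoint, because one of them lies in a scroll that the other misses. They can therefore be flipped in either order, and each remains admissible after the other is flipped.

\smallskip\noindent
b) Suppose that in a chain a flip of class $\gamma$ is followed by a flip of class $\gamma'$ whose level is not larger. The second centre lies in $S(\gamma')$, which the first flip does not touch. Hence it comes from an admissible centre disjoint from the first one, and the two flips can be exchanged.

\medskip
We call two chains {\it equivalent} if they are related by exchanges of consecutive flips along disjoint centres. Equivalent chains end in the same manifold. They also give the same basis $\{f_\gamma\}$, since by (\ref{excise}) a class can be represented away from both centres, and each flipped space is disjoint from the other centre.

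\begin{lemma}\label{survive}
Every centre $Z$ in a chain is the strict transform of a subvariety of $X$. Its class $\gamma$ satisfies $H\cdot\gamma\ge0$. If $\gamma=c_I$, then $Z$ is the strict transform of $L_I$.
\end{lemma}

\bp Let $j$ be the level of $Z$. By b) we may assume that the levels in the chain are nondecreasing and that $Z$ is the first centre of level $j$. We then have manifolds $X=Y_1,Y_2,\dots,Y_{j-1}\supset Z$, where $Y_l$ is obtained from $Y_{l-1}$ by flipping finitely many disjoint centres of level $l$.

Put $Z_{j-1}=Z$. As long as $Z_l$ is not contained in a flipped space of level $l$, let $Z_{l-1}\subset Y_{l-1}$ be its strict transform. Suppose that this process stops at some $i\ge2$. For $l=i,\dots,j-1$ we construct an irreducible projective variety $U_l\subset Z_l$ such that
$$\dim U_l\ge j-l,\qquad K\mbox{ is negative on every curve in }U_l .$$
We start with $U_i=Z_i$, which has dimension $j-1$ and lies in a flipped space.

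Let $l<j-1$. If $U_l$ misses the centres of level $l+1$, let $U_{l+1}$ be its isomorphic image. Otherwise $U_l$ meets such a centre $Z'$. Its intersection with each centre is finite, since $K$ is positive on the curves in a centre. In the blow-up, the strict transform of $U_l$ meets the exceptional divisor $Z'\times F'$ in a set of dimension $\dim U_l-1$, which lies over finitely many points of $Z'$. The image of this set in the flipped space $F'$ therefore has the same dimension, and we take for $U_{l+1}$ a component of this image. It lies in the strict transform of $U_l$, and hence in $Z_{l+1}$.

Now $U_{j-1}\subset Z$ contains a curve on which $K$ is negative, which is impossible. Thus the process reaches $Z_1\subset X$, and the first claim is proved.

The strict transform of a general hyperplane does not contain $Z$, so $H\cdot\gamma\ge0$. Let $\gamma=c_I$ and choose $A\supset I$. For $l\in A\setminus I$ we have $D_l\cdot c_I=-1$, so $D_l$ contains every line of $Z$. Hence $Z_1$ lies in the intersection of these divisors in $X$, which is the strict transform of $L_I$. The two varieties have the same dimension and therefore coincide. \ep

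\begin{lemma}\label{join}
For any $A$, every chain can be prolonged so that it becomes equivalent to a chain beginning with the toric chain of $A$.
\end{lemma}

\bp Suppose that the chain begins with a proper initial part of the toric chain, possibly empty, and let $Z_I$ be the next centre of the toric chain. We follow $Z_I$ along the rest of the given chain. By a), it is disjoint from each centre and remains admissible until we reach a centre of class $c_I$.

If we reach such a centre, then it is the strict transform of $L_I$ by Lemma~\ref{survive}, and so it equals $Z_I$. If we do not, we add the flip of $Z_I$ at the end. In both cases this flip can be moved back to the end of the initial part. The lemma follows by induction. \ep

We can now prove the formula for the degrees.

\begin{thm}\label{main}
Let $n\ge2$, $m\ge n+1$ and $1\le k\le n/2$, and let $w$ be any word. Let $P$ be non-resonant, or let it belong to a suitable dense Zariski open subset of $(\PP^n)^m$ depending on $w$. Then
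$$d_k(\Phi_w)=d_{n-k}(\Phi_w)=\mbox{the coefficient of }[c_\emptyset]\mbox{ in }R_w[c_\emptyset].$$
\end{thm}

\bp Let $P$ be non-resonant, and write $R_w[c_\emptyset]=\sum a_\gamma[\gamma]$. We show by induction on the length of $w$ that there is a chain from $X_{P_w}$ to a manifold $Y$ with the following properties.

\medskip\noindent
1) The mapping $\PP^n\dashrightarrow Y$ induced by $\Phi_w$ is an open embedding outside an algebraic set of dimension less than $n-k$. In particular a general $k$-plane $\Pi$ is embedded in $Y$.

\smallskip\noindent
2) Each $\gamma$ with $a_\gamma\ne0$ labels an element of the basis of $H_{2k}(Y)$, and the class of $\Pi$ is $\sum a_\gamma f_\gamma$.

\medskip
For the empty word we take the empty chain. A permutation only changes labels, so we consider adding a letter $A$. Prolong the chain as in Lemma~\ref{join}. The new centres have dimension less than $k\le n-k$. Hence 1) persists and $\Pi$ misses them. The class of $\Pi$ is carried forward by $\iota$, so 2) persists as well. We may therefore assume that the chain consists of the toric chain followed by flips leading from $T_k$ to $Y$.

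The centres of these last flips lie in scrolls, so by Lemma~\ref{scroll} iv) the flips take place away from $G$. The isomorphism $\theta$ carries them to flips leading from $T_k'$ to a manifold $Y'$, with $Y\setminus G\simeq Y'\setminus G'$. A centre of class $\gamma$ becomes a centre of class $s_A\gamma$, which is admissible by Lemma~\ref{scroll} ii). For $I\subset A$ with $|I|\le k$ we have
$$H\cdot s_Ac_I=|I|-n<0,\qquad s_Ac_I\ne c_\emptyset .$$
By Lemma~\ref{survive}, no basis element of $H_{2k}(Y)$ is labelled by $s_Ac_I$. In particular the classes $s_A\gamma$ differ from those of the toric chain of $T_k'$. That toric chain, followed by the transported flips, is therefore a chain ending in $Y'$.

Property 1) holds for $Y'$ because $\dim G<n-k$. The isomorphism $H_{2k}(Y)\simeq H_{2k}(Y')$ given by (\ref{excise}) is compatible with the maps $\iota$, since at each step a class can be represented away from both $G$ and the centre. It acts on the basis elements coming from $T_k$ as in Lemma~\ref{one}, and it sends each of the other $f_\gamma$ to $f'_{s_A\gamma}$. These are the rules (\ref{R1}) and (\ref{R2}), so 2) holds for $Y'$. This completes the induction.

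Now apply the maps $\rho$ along the chain and push forward to $\PP^n$. The class of $\Pi$ goes to the class of its image under $\Phi_w$, and all basis elements except $f_{c_\emptyset}$ go to zero. Hence $d_k(\Phi_w)=a_{c_\emptyset}$.

Next let $P$ vary in a small ball in $(\PP^n)^m$ around a non-resonant configuration. The varieties $T_r$ and their subsets $Z_I$ and $G$ vary in proper families. The construction above starts from these and uses finitely many conditions of two kinds. The first is that two compact sets are disjoint, and this is an open condition. The second, in Lemma~\ref{join}, is that a centre of class $c_I$ equals $Z_I$. For nearby $P$ this centre stays in a neighbourhood of $Z_I$ in which $Z_I=\bigcap_{l\in A\setminus I}D_l$. It lies in each of these $D_l$ because $D_l\cdot c_I=-1$, so it still equals $Z_I$. The same flips can thus be made for all $P$ in a smaller ball, and the same calculation gives $d_k(\Phi_w)=a_{c_\emptyset}$ there. Since $d_k(\Phi_w)$ is constant on a dense Zariski open set of configurations, this is its general value.

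Finally, give $V_k$ the diagonal bilinear form with
$$\langle[\gamma],[\gamma]\rangle=(-1)^j\frac{(k-j)!}{(n-k-j)!}\qquad(\gamma\in\Gamma_j).$$
For $I,J\subset A$ the product $\langle R_A[c_I],[c_J]\rangle$ is zero if $I$ and $J$ meet, and otherwise it equals
$$\frac{(n-|I|-|J|)!}{(n-k-|I|)!\,(n-k-|J|)!}.$$
On the remaining basis elements $R_A$ is a level-preserving involution. Hence $R_A$ is self-adjoint, and the adjoint of $R_w$ is the operator of the inverse word. The two operators have the same diagonal entry at $[c_\emptyset]$. The inverse word, applied to $P_w$, gives $\Phi_w^{-1}$, and $P_w$ is general (or non-resonant) when $P$ is. Therefore $d_{n-k}(\Phi_w)=d_k(\Phi_w^{-1})=d_k(\Phi_w)$. \ep

\section{An example and simplification}

From now on $P$ is very general or non-resonant. For a word $w$ we denote by $w^t$ its $t$-fold repetition and put
$$d_k(t)=d_k(\Phi_{w^t}),\qquad\lambda_k=\limsup_{t\to\infty}d_k(t)^{1/t}.$$
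The points move with $t$, so the system is in general non-autonomous. Its algebraic entropy is $\log\lambda_1$.

Take $n=4$, $m=10$, $A=\{1,\dots,5\}$ and $B=\{6,\dots,10\}$, and apply $\varphi_A$ and $\varphi_B$ alternately. Equivalently, $w$ consists of $A$ and a permutation exchanging $A$ with $B$. For $k=2$, formula (\ref{R1}) reads
\begin{align*}
R_A[c_\emptyset]&=6[c_\emptyset]-3\textstyle\sum[c_l]+\sum[c_{ll'}],\\
R_A[c_i]&=3[c_\emptyset]-2\textstyle\sum[c_l]+\sum[c_{ll'}],\\
R_A[c_{ii'}]&=[c_\emptyset]-\textstyle\sum[c_l]+\sum[c_{ll'}],
\end{align*}
where $l$ and $l'$ run over the indices in $A$ that do not occur on the left.

Consider a class $c_{ll'}$ created at some step. Let $q_r$ be minus the product $(\,|\,)$ of its transform with the root $\alpha_A$ or $\alpha_B$ of the $r$th later step, taken just before that step. From $(\alpha_A|\alpha_B)=-3$ we obtain $q_1=1$, $q_2=2$ and $q_{r+1}=3q_r-q_{r-1}$. Hence all $q_r$ are positive. Since $(c_I|\alpha_A)=1$ for $I\subset A$, and likewise for $B$, such a class never enters (\ref{R1}) again.

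Let $-b_t$ be the coefficient of $[c_i]$ after $t$ steps, for $i$ in the set used last, and put $b_0=b_{-1}=0$. Then
$$d_2(t+1)=6d_2(t)-15b_{t-1},\qquad b_{t+1}=3d_2(t)-8b_{t-1}.$$
For $k=1$ the numbers $6,15,3,8$ are replaced by $4,15,1,4$. Solving the two systems, we find
$$\sum_{t\ge0}d_1(t)z^t=\frac{1+4z^2}{(1-z)(1-3z+z^2)},\qquad
\sum_{t\ge0}d_2(t)z^t=\frac{1+8z^2}{(1-z)(1-5z+3z^2)}.$$
Thus $d_2(t)=1,6,36,171,756,\dots$ and
$$\lambda_1=\lambda_3=\frac{3+\sqrt5}{2},\qquad\lambda_2=\frac{5+\sqrt{13}}{2}.$$
The number $\lambda_2$ has norm $3$. It is therefore not an eigenvalue of any automorphism of a lattice of finite rank. In particular it is not an eigenvalue of $w$ on a tensor power of the Picard group.

\medskip

Although $V_k$ has infinite rank in general, the calculation for a fixed word always reduces to a finite matrix.

\begin{thm}\label{rat}
For every word $w$ and every $1\le k\le n-1$, the series $\sum_td_k(t)z^t$ is a rational function, and $\lambda_k=\lambda_{n-k}$ is an algebraic integer.
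\end{thm}

\bp By Theorem~\ref{main} we may assume $k\le n/2$. The difference between $R_w$ and the permutation $[\gamma]\mapsto[w\gamma]$ has finitely many nonzero matrix entries. Choose a finite set of classes that contains $c_\emptyset$ and the indices of these entries. Let ${\cal D}$ be the matrix of the difference on this set, and define a matrix ${\cal G}$ on the same set by
$${\cal G}_{\gamma\gamma'}=\sum_{t\ge0,\ w^t\gamma'=\gamma}z^t .$$
Each entry is $0$, $z^a$ or $z^a/(1-z^b)$. Expanding $(1-zR_w)^{-1}$ in powers of the difference, we obtain from Theorem~\ref{main}
$$\sum_{t\ge0}d_k(t)z^t=\bigl((1-z{\cal G}{\cal D})^{-1}{\cal G}\bigr)_{c_\emptyset c_\emptyset},$$
which is rational. By Fatou's lemma on rational series with integer coefficients, the reciprocals of its poles are algebraic integers. The coefficients are positive, so $1/\lambda_k$ is a pole by Pringsheim's theorem. \ep

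\remark These results also apply to autonomous mappings constructed as in \cite{pz,bdk}. Take $[z]=z$ and suppose that the characteristic polynomial of $w$ on $Q$ is irreducible. Choose $\chi$ so that $\chi|_Q$ is an eigenvector of $w$. Its kernel is $w$-invariant and of smaller rank than $Q$, hence zero, so $P$ is non-resonant. By Lemma~\ref{scroll} i), the parameters of $P_w$ differ from those of $P$ by an affine change of $z$, and the two configurations are projectively equivalent. Hence $\Phi_w$, followed by a linear mapping, is a pseudo-automorphism of $X_P$, and its $t$th iterate has the degrees $d_k(t)$.

\medskip

For $n+4$ points there is a further simplification. The group $W$ is infinite here when $n\ge5$.

\begin{thm}\label{four}
Let $n\ge4$ and $m=n+4$. For any word $w$ write $d_1(\Phi_w)=1+(n-1)u$. Then
$$d_2(\Phi_w)=1+\frac{n-2}{4}\,u\,\bigl((n-3)u+n+5\bigr).$$
In particular $\lambda_2=\lambda_1^2$.
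\end{thm}

\bp Put $r_a=nh-\sum_{i\ne a}e_i$, and let $\{a,a',a''\}$ be the complement of $A$. The reflection $s_A$ exchanges $c_{aa'}$ with $r_{a''}$, and it fixes $c_a$, $c_{ia}$ and $r_i$ for $i\in A$. Hence the span of the $[c_I]$ with $|I|\le2$ and of all the $[r_a]$ is invariant under every $R_A$. By Lemma~\ref{poly}, the map $[\gamma]\mapsto\gamma\otimes\gamma$ on this span intertwines $R_A$ with $s_A\otimes s_A$. Writing $R_w[c_\emptyset]=\sum a_\gamma[\gamma]$, we conclude that $\sum a_\gamma\psi(\gamma)=\psi(wh)$ for every quadratic form $\psi$ on $N_1$.

For $\gamma=dh-\sum\mu_ie_i$ put $\nu_1=\sum\mu_i$ and $\nu_2=\sum\mu_i^2$, and take
$$\psi(\gamma)=d^2-\frac{d\nu_1}{2}-\frac{n(n-3)}{4(n+3)}\,(\nu_1^2-d\nu_1-\nu_2).$$
This form equals $1$ at $c_\emptyset$ and vanishes at all $c_i$, $c_{ii'}$ and $r_a$. Therefore $d_2(\Phi_w)=\psi(wh)$.

For $\gamma=wh$ we have $d=1+(n-1)u$. The invariance of $K$ and of $(\,|\,)$ gives $\nu_1=(n+1)u$ and $\nu_2=2u+(n-1)u^2$. Hence $\nu_1^2-d\nu_1-\nu_2=(n+3)u(u-1)$, and substitution gives the formula. \ep

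\section{The growth of degrees of higher dimensional Painlev\'e systems}

We first consider an arbitrary word of zero entropy.

\begin{cor}\label{zero}
If $\lambda_1=1$, then for large $t$ each $d_k(t)$ is a polynomial in $t$ with periodic coefficients, of degree at most $2\min(k,n-k)$.
\end{cor}

\bp The form $(\,|\,)$ has signature $(m,1)$ and $(h|h)<0$. The number $d_1(t)=(w^th|h)/(h|h)$ is the hyperbolic cosine of the distance from $h$ to $w^th$ in the associated hyperbolic space. If $\lambda_1=1$, the isometry $w$ is elliptic or parabolic, so $d_1(t)=O(t^2)$. The bound on the growth follows from $d_k\le d_1^k$ and $d_k=d_{n-k}$.

The reciprocals of the poles in Theorem~\ref{rat} are then algebraic integers all of whose conjugates have modulus at most $1$. By Kronecker's theorem they are roots of unity. \ep

The group $W$ is of affine type for $(n,m)=(2,9)$, $(3,8)$ and $(5,9)$. The types are $E_8^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, and the null roots are
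$$\delta=3h-\sum e_i,\qquad\delta=4h-\sum e_i,\qquad\delta=12h-2\sum e_i$$
respectively. For $\beta\in Q$ the translation $T_\beta\in W$ is given by \cite[\S6.5]{kac}
\begin{equation}\label{kac}
T_\beta\gamma=\gamma+(\gamma|\delta)\beta-\Bigl((\gamma|\beta)+\frac12(\beta|\beta)(\gamma|\delta)\Bigr)\delta .
\end{equation}
For points on an elliptic curve the translations define Sakai's elliptic Painlev\'e equation when $n=2$, and its analogues when $n=3,5$ \cite{kmnoy,t2,t3}. Intermediate degrees occur only in the last case.

\begin{thm}
Let $(n,m)=(5,9)$, let $w$ be a word representing $T_\beta$, and put $q=(\beta|\beta)/2$. Then for all $t\ge0$
$$d_1(t)=d_4(t)=1+36qt^2,\qquad d_2(t)=d_3(t)=1+\frac{27}{2}\,qt^2\,(9qt^2+5).$$
In particular, when $q\ne0$ the bound of Corollary~\ref{zero} is attained for every $k$.
\end{thm}

\bp We have $T_\beta^t=T_{t\beta}$, $(h|\delta)=-3$, $(h|\beta)=-H\cdot\beta/4$ and $H\cdot\delta=12$. When we compute $H\cdot T_{t\beta}h$ from (\ref{kac}), the terms linear in $t$ cancel and we obtain $d_1(t)=1+36qt^2$. Theorem~\ref{four} with $n=5$ and $u=9qt^2$ gives $d_2(t)$. The other two degrees follow from Theorem~\ref{main}. \ep

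\appendix

\section{The scrolls in the coordinates of a Cremona transformation}

We prove Lemma~\ref{scroll}. The parametrization used in part i) is that of \cite{kmnoy,et}. We need two standard facts about $\Theta_j(\sigma)$. Its general element is a constant multiple of a product $\prod[z-z_r]$ with $\sum z_r=\sigma$. Moreover a nonzero element has at most $j$ zeros modulo $\Omega$, and if it has $j$ distinct zeros then their sum is congruent to $\sigma$. For $[z]=z$ both facts are seen from the basis $z^j-\sigma z^{j-1},z^{j-2},\dots,1$.

\medskip\noindent
i) Put $\tau=\varepsilon_0-\sum_{i\in A}\varepsilon_i=-\chi(\alpha_A)$. By non-resonance, $\tau\notin\Omega$ and $\varepsilon_1,\dots,\varepsilon_m$ are distinct modulo $\Omega$. For $i\in A$ the function $[z-\varepsilon_i-\tau]\prod_{l\in A\setminus\{i\}}[z-\varepsilon_l]$ lies in $\Theta_{n+1}(\varepsilon_0)$. It vanishes at $\varepsilon_l$, $l\in A$, exactly when $l\ne i$. Hence the $p_i$, $i\in A$, are independent, and they are the coordinate points for the coordinates
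$$x_i(z)=\frac{[z-\varepsilon_i-\tau]}{[z-\varepsilon_i]}\qquad(i\in A).$$
The functions $1/x_i(z)$ have the same form, with the parameters
$$\varepsilon_i'=\varepsilon_i+\tau\ \ (i\in A),\qquad\varepsilon_a'=\varepsilon_a\ \ (a\notin A),\qquad\varepsilon_0'=\varepsilon_0+(n-1)\tau,\qquad\tau'=-\tau .$$
This means $\chi'=\chi\circ s_A$. Since $s_A$ preserves $Q$, the configuration $P'$ is non-resonant.

\medskip\noindent
ii) Let $\gamma\in\Gamma_j$ and $\sigma=\sigma(\gamma)$, and take general $z_r$ with sum $\sigma$. The point $\sum_r\kappa_rx(z_r)$ has the coordinates $g(\varepsilon_i)/f(\varepsilon_i)$, where
$$f(z)=\prod_r[z-z_r],\qquad g(z)=\sum_r\kappa_r[z-z_r+\tau]\prod_{r'\ne r}[z-z_{r'}].$$
Evaluation at the $z_r$ shows that the $j$ products in $g$ are independent, so they span $\Theta_j(\sigma-\tau)$. Therefore $S(\gamma)$ is the closure of the set of points
\begin{equation}\label{ratio}
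\bigl(g(\varepsilon_i)/f(\varepsilon_i)\bigr)_{i\in A},\qquad f\in\Theta_j(\sigma),\quad g\in\Theta_j(\sigma-\tau).
\end{equation}
The mapping $\varphi_A$ sends this point to $(\tilde g(\varepsilon_i')/\tilde f(\varepsilon_i'))$, where $\tilde f(z)=g(z-\tau)$ and $\tilde g(z)=f(z-\tau)$. These functions run through $\Theta_j(\sigma')$ and $\Theta_j(\sigma'-\tau')$, with $\sigma'=\sigma+(j-1)\tau$. By i) we have $\sigma'=\chi'(s_A\gamma)+(j-1)\varepsilon_0'/(n-1)$, so the image is $S'(s_A\gamma)$.

\medskip\noindent
iii) By definition $L_I\subset S(c_I)$. The mapping from $T_{|I|-1}$ to $\PP^n$ is an isomorphism near a general point of $Z_I$, so $Z_I\subset S(c_I)$.

For the disjointness we may ignore the blow-ups at the $p_a$, $a\notin A$. Formula (\ref{ratio}) defines a rational mapping from a product of two projective spaces to $T_r$. By taking an arc in its graph, we can write any point of $S(\gamma)\subset T_r$ as the limit, as $s\to0$, of points of the torus given by (\ref{ratio}). Here $f=f_s$ and $g=g_s$ are holomorphic in $s$, with $f_0\ne0$ and $g_0\ne0$.

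Let $v_i$ be the order of $g_s(\varepsilon_i)/f_s(\varepsilon_i)$ at $s=0$. If $v_i<0$ then $f_0(\varepsilon_i)=0$, and if $v_i>0$ then $g_0(\varepsilon_i)=0$. Hence at most $j$ of the $v_i$ are negative and at most $j$ are positive. By the description of the fan, the limit lies on $D_l\subset T_r$ exactly when $v_l$ exceeds the $(r+1)$th smallest of the $v_i$.

Suppose that $j\le|I|\le k$ and that the limit lies in $Z_I\subset T_{|I|-1}$. Then $\max_Iv<\min_{A\setminus I}v$. Since $|A\setminus I|\ge k+1>j$, the right hand side is not positive. Thus $v_i<0$, and hence $f_0(\varepsilon_i)=0$, for all $i\in I$. This forces $|I|=j$ and $\sigma(c_I)\equiv\sigma(\gamma)$, that is, $\chi(c_I-\gamma)\in\Omega$. The classes $c_I$ and $\gamma$ lie in one $W$-orbit, so $c_I-\gamma\in Q$. Non-resonance gives $\gamma=c_I$.

\medskip\noindent
iv) Take an arc as in iii). At most $k$ of the $v_i$ are negative, so the $(k+1)$th smallest is nonnegative. A limit in $G$ would therefore require $k+1$ of the $v_i$ to be positive, which is impossible. \ep

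\end{document}
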